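\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}

\title{Density of Binary Disc Packings:\\ Hexagonal Optimality without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernique showed by computer that, for $r$ in four explicit intervals, discs of radii $1$ and $r$ cannot be packed more densely than equal discs.
We give a proof that can be checked with a pocket calculator.
It also fills the gap between his first two intervals, as he conjectured.
\end{abstract}

\section{Introduction}

The {\em density} of a family of non-overlapping discs in the plane is the upper limit of the covered fraction of $[-k,k]^2$ as $k\to\infty$.
Let $\delta(r)$ be its supremum over packings whose discs have radius $1$ or $r\in(0,1)$.
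The hexagonal packing, optimal for equal discs \cite{FT43}, shows that
$$
\delta(r)\geq\delta_1:=\frac{\pi}{2\sqrt3}.
$$
When is a second size of no help?

Blind \cite{Bli69} proved that $\delta(r)=\delta_1$ for $r\geq0.743$.
Heppes \cite{Hep03}, Kennedy \cite{Ken04}, and B\'edaride and Fernique \cite{BF22} determined $\delta(r)$ for the nine ratios that allow a triangulated binary packing.
Building on \cite{BF22}, Fernique \cite[Cor.~2]{Fer21} obtained $\delta(r)=\delta_1$ on
$$
[0.4445,0.4532]\cup[0.4917,0.5145]\cup[0.5666,0.6270]\cup[0.6468,1).
$$
His proof, the only one we know of, uses $1801$ subintervals.
On each of them, a program chooses parameters and verifies a local inequality over all triangles by interval arithmetic.
He conjectured that equality also holds on $[0.4532,0.4917]$, his ``mysterious island''.
We prove both statements.

\begin{theorem}\label{th:main}
One has $\delta(r)=\delta_1$ for every $r$ in
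$$
\underbrace{[0.4445,0.5145]}_{A}\cup\underbrace{[0.5666,0.6270]}_{B}\cup\underbrace{[0.6468,1)}_{C}.
$$
\end{theorem}

The paper \cite{Fer21} also plots numerical upper bounds for other ratios and collects constructions with $\delta(r)>\delta_1$.
We do not reprove these.

Two observations replace the computer search.
First, suitably enlarged discs define a plane graph whose non-triangular faces are all handled by one Euler count (Section~\ref{sec:graph}).
Second, in a triangular face, the three sides can be stretched independently (Section~\ref{sec:sides}).
What remains are one-variable inequalities, which reduce by monotonicity and convexity to evaluations at eight ratios (Section~\ref{sec:check}).

Several ideas are borrowed.
Comparing each triangle with a tight one, and charging its surplus of density to vertices around which tight angles do not fit, comes from \cite{Hep03,Ken04,BF22}.
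The term ``emptiness'' is from \cite{BF22}.
Enlarging discs is classical for equal radii (see \cite{Hal00}), and so is the use of power cells \cite{Bli69}.
Formula~\eqref{eq:der} is a one-triangle analogue of Csik\'os's formula for unions of balls \cite{Csi98}.

\section{Upper bounds via enlarged discs}\label{sec:graph}

Consider finitely many discs, with centers $v$ and radii $r_v\in\{1,r\}$, packed in a square of side $\ell$.
Theorem~\ref{th:main} follows once we show
\begin{equation}\label{eq:goal}
2\sqrt3\sum_v r_v^2\leq(\ell+1)^2.
\end{equation}
Until the last paragraph of Section~\ref{sec:check}, we assume $0.4445\leq r\leq0.743$.
The letters L and S stand for large and small discs.

\subsection{The graph}

Put $\kappa=\sqrt3/\pi$ and $m=2\kappa-1=0.10265\ldots$.
Let $D_v$ be the open disc of center $v$ and radius $R_v$, where $R_v^2=2\kappa r_v^2+2(1-\kappa)r^2$, that is,
$$
R_S^2=2r^2,\qquad R_L^2=1+r^2+m(1-r^2).
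$$
One checks directly that $R_v<r_v+\frac12$ and
\begin{equation}\label{eq:R}
R_u^2+R_v^2\leq(r_u+r_v)^2,\qquad R_v\leq\tfrac{\sqrt3}{2}(r_v+r).
\end{equation}
Join $u$ and $v$ by a straight edge when $D_u$ meets $D_v$.
The {\em power} of a point $q$ for $v$ is $|qv|^2-R_v^2$.
The {\em cell} of $v$ is the convex set where this power is the least of all.
The {\em foot} of an edge is its point of equal power for both endpoints.

\begin{lemma}\label{lem:plane}
Let $uv$ be an edge with foot $p$, and let $w$ be a third center.
Every point of $[u,p]$ has smaller power for $u$ than for $w$.
The graph is plane, and no center lies inside a $3$-cycle.
\end{lemma}

\begin{proof}
The difference of two powers is affine, and the first claim is clear at $u$.
If it failed at $p$, then $p$ would lie in $D_u\cap D_v\cap D_w$.
By \eqref{eq:R}, both angles $\widehat{upw}$ and $\widehat{vpw}$ would be obtuse, which is absurd.
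Hence an edge meets only the cells of its endpoints, and edges do not cross.
A center inside a $3$-cycle would see one of its edges $uv$ under an angle of at least $120^\circ$.
This would give $|uv|\geq\frac{\sqrt3}{2}(r_u+r_v+2r)\geq R_u+R_v$.
\end{proof}

The $3$-cycles are thus faces, called {\em triangles}.
Each edge has two {\em sides}, and the edges at a vertex cut the full turn into {\em corners}.
A side or a corner is {\em open} if it does not belong to a triangle.
A vertex is {\em open} if it has an open corner, and {\em closed} otherwise.

An open corner at a small vertex measures at least $60^\circ$.
Otherwise the two neighbors bounding it would be closer to each other than one of them is to the vertex, so they would be adjacent.

\subsection{Emptiness and credit}

The {\em emptiness} of a triangle $T$ with angles $\theta_v$ (in radians) is
$$
E(T)=\mathrm{area}(T)-\kappa\sum_{v\in T}r_v^2\theta_v.
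$$
The {\em credit} of an open side of $uv$ is $\frac\pi2(1-\kappa)r^2-\frac12\mathrm{area}(D_u\cap D_v)$.

\begin{proposition}\label{prop:area}
The difference $(\ell+1)^2-2\sqrt3\sum r_v^2$ is at least the total emptiness of the triangles plus the total credit of the open sides.
\end{proposition}

\begin{proof}
To an open corner of angle $\Theta$ at $v$, assign the part of $D_v$ lying in this corner and in the cell of $v$.
By Lemma~\ref{lem:plane}, these parts and the triangles do not overlap.
They all lie in a square of side $\ell+1$.

The boundary segment of the cell that faces a neighbor $u$ contains the foot of $uv$, and no other foot.
So the sector of $D_v$ loses at most two half-caps, one along each side of the corner.
The two half-caps along an open side of $uv$ form half of $D_u\cap D_v$.
Now distribute $2\sqrt3r_v^2=2\pi\kappa r_v^2$ among the corners at $v$, in proportion to their angles.
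Since $R_v^2/2-\kappa r_v^2=(1-\kappa)r^2$, it remains to see that the open corners total at least $\pi/2$ per open side.

Suppose there are $V$ vertices, $e$ edges and $f$ triangles.
Every other bounded face has at least four sides, so Euler's formula gives $e\leq2V+f/2$.
This reads $2\pi V-\pi f\geq\frac\pi2(2e-3f)$, as required.
\end{proof}

From now on, {\em angles are measured in degrees and areas in units of $\pi r^2/180$}.

\begin{lemma}\label{lem:credit}
An open SS side has credit at least $7.66$.
Any other open side has credit at least $9$ if $r\in A$, and at least $6$ if $r\geq0.5666$.
\end{lemma}

\begin{proof}
The credit is least when the original discs touch.
For SS it then equals $\frac{180}{\pi}(1-\frac{\sqrt3}{2})$.
A cap with half-chord $u$, at distance $h$ from the center, has area $(u^2+h^2)\arctan(u/h)-uh$.
This increases with $u$ and decreases with $h$.
For LS, we have $h_S=r-m(1-r)/2$, $u^2=2r^2-h_S^2$ and $h_L\geq1$.
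For LL, we have $u^2=R_L^2-1$ and $h_L=1$.
Evaluate $u/r$ and $h_S/r$ at the left end of the range, and $1/r$ at the right end.
The half-lens has Euclidean area at most $0.546r^2$ on $A$, and at most $0.595r^2$ on $[0.5666,0.743]$.
This is to be subtracted from $\frac\pi2(1-\kappa)r^2>0.7047r^2$.
\end{proof}

\section{Stretching one side at a time}\label{sec:sides}

\subsection{Principle}

A side $uv$ is {\em tight} if it has length $r_u+r_v$.
Given a triangle $T$, let $T^*$ be the triangle with the same radii and three tight sides, and let $\theta_v^*$ be its angles.
At a small vertex, $\theta_v^*$ equals
$$
\alpha=2\arcsin\tfrac1{1+r},\qquad\eta=\arccos\tfrac r{1+r},\qquad\text{or}\quad60
$$
according to whether $T$ is LLS, LSS or SSS.
At a large vertex it equals $60$, $\beta=90-\alpha/2$ or $\gamma=180-2\eta$.
We have $35.8<\gamma<\beta<60<\eta<\alpha<90$.

For a side $e$ of $T$, let $T_e$ be the triangle in which $e$ keeps its length and the other two sides are tight.
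From $T^*$ to $T_e$:
\begin{itemize}
\item the emptiness increases by the {\em gain} $G_e$;
\item the angle opposite $e$ increases by the {\em opening} $y_e$;
\item the angle at an endpoint $v$ of $e$ decreases by the {\em closing} $x_{e,v}$.
\end{itemize}
Let $p\geq q$ be the two fixed lengths and $d$ the length of $e$.
The derivatives of the two closings with respect to $y_e$ are
\begin{equation}\label{eq:rates}
\frac12\pm\frac{p^2-q^2}{2d^2},
\end{equation}
with the plus sign for the angle facing $p$.
Both are positive because $r>\sqrt2-1$.

\begin{proposition}\label{prop:split}
The gain is a nondecreasing function of the opening, and $0\leq y_e\leq30$.
Moreover,
$$
E(T)\geq E(T^*)+\sum_eG_e,\qquad
\theta_v^*-\sum_{e\ni v}x_{e,v}\leq\theta_v\leq\theta_v^*+y_{\bar v},
$$
where $\bar v$ is the side opposite $v$.
\end{proposition}

\begin{proof}
We use ordinary units in this proof.
Number the vertices $1,2,3$, and let $d_i$ be the length of the side opposite $i$.
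Let $s_i$ be the signed distance to this side from the point of equal power for the three vertices, counted positively towards $i$.
By Lemma~\ref{lem:plane}, $s_i>0$ on the whole box $r_j+r_k\leq d_i<R_j+R_k$.

Up to a constant, $E=\mathrm{area}-\frac12\sum R_i^2\theta_i$.
We have $\partial\theta_2/\partial d_1=-\cot\theta_3/d_1$, and symmetrically, so that
\begin{equation}\label{eq:der}
\frac{\partial E}{\partial d_1}
=\frac{d_1}{2}\cot\theta_1+\frac{(R_2^2-R_1^2)\cot\theta_3+(R_3^2-R_1^2)\cot\theta_2}{2d_1}=s_1.
\end{equation}
To check the last equality, place the vertices $2$ and $3$ on the horizontal axis.
Gains are thus nondecreasing.

Let $h_1$ and $h_3$ be the distances from vertex $2$ to the feet of sides $1$ and $3$.
They do not depend on $d_2$, and $s_1=(h_3-h_1\cos\theta_2)/\sin\theta_2$.
Hence
$$
\frac{\partial^2E}{\partial d_2\,\partial d_1}=\frac{s_3}{\sin\theta_2}\,\frac{\partial\theta_2}{\partial d_2}>0.
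$$
Since all mixed derivatives are positive, lengthening the three sides together adds at least as much as lengthening each alone.
This is the bound on $E(T)$.

The same argument gives the lower bound on $\theta_1$.
Indeed, $\theta_1$ increases with $d_1$, and $\partial\theta_1/\partial d_2=-\cot\theta_3/d_2$ increases with $d_3$.
For the upper bound, let $\theta$ be the angle at $1$ in $T_{\bar1}$.
The convex function $d_2^2+d_3^2-2d_2d_3\cos\theta$ has nonnegative partial derivatives at the tight values of $d_2,d_3$, because the other angles of $T_{\bar1}$ are acute.
It therefore stays at least $d_1^2$, whence $\theta_1\leq\theta$.

Finally, the squared length of an edge exceeds its tight value by at most $4r^2$ for SS, and by at most $4(R_L^2-1)\leq\min((1+r)^2,2.4)$ for LL.
For LS, the bound is $2R_L^2+2R_S^2-(1+r)^2\leq2r(1+r)$.
So from $T^*$ to $T_e$ the cosine of the opposite angle drops by at most $1/2$ at a small vertex, and by at most $0.4$ at a large one.
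An opening of $30^\circ$ would make it drop by $2\sin15^\circ\sin(\theta^*+15^\circ)$, which is at least as much.
\end{proof}

\subsection{The gains}

A side of an SSS triangle has closings $y/2$ and gain
$$
\psi(y)=\tfrac{360}{\pi}\bigl(\sin(60+y)-\sin60\bigr).
$$
On $[0,30]$, both $\psi(y)$ and $\psi(y)/y$ are concave, and the latter decreases from $1$ to $0.511\ldots$.
A side of an LLL triangle has gain $\psi(y)/r^2$.

In the other cases, opening by $y$ adds the Euclidean area $c\sin y-K(1-\cos y)$.
Here $c=\frac12pq\cos\theta^*$, and $K$ is the area of $T^*$: it is $\sqrt{r(2+r)}$ for LLS and $r\sqrt{1+2r}$ for LSS.
The angular part of $E$ is bounded by taking the rates \eqref{eq:rates} at $y=0$.
Taylor's inequalities then give, for $y\leq30$,
\begin{equation}\label{eq:gain}
G\geq\sigma y-\nu y^2,\qquad\sigma=\frac{\sigma_0}{r^2},\qquad\nu=\frac{\pi K/360+0.00153\,c}{r^2},
\end{equation}
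with the data of Table~\ref{tab:gain}.
In each row, $\sigma_0/r^2$, $K/r^2$ and $c/r^2$ are monotone in $r$, which yields the numerical columns.

\begin{table}[hbt]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
triangle, side & $c$ & $\sigma_0$ & closing at S & $\sigma,\nu$ on $A$ & $\sigma,\nu$ on $B$\\
\hline
LLS, LL & $\frac{r^2+2r-1}2$ & $r+\frac m2(1-r^2)$ & & $2.08,\ 0.047$ & $1.67,\ 0.035$\\[2pt]
LLS, LS & $1$ & $1-2\kappa\frac{1-r}{1+r}$ & $\leq y$ & $2.44,\ 0.054$ & $1.9,\ 0.038$\\[2pt]
LSS, SS & $\frac{1+2r-r^2}2$ & $r-\frac m2(1-r^2)$ & $y/2$ & $1.8,\ 0.034$ & $1.515,\ 0.027$\\[2pt]
LSS, LS & $r^2$ & $r^2(1+2\kappa\frac{1-r}{1+r})$ & $\leq\tau y$ & \multicolumn{2}{c|}{see Tables~\ref{tab:data} and~\ref{tab:slack}}\\[2pt]
\hline
\end{tabular}
\caption{Gains and closings. Here $\tau=1-2r^2/(1+r)^2$.}
\label{tab:gain}
\end{table}

Call an SS edge a {\em bridge} if it lies between two LSS triangles, and a {\em border} if it lies between an SSS and an LSS triangle.
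A side of an SSS triangle is {\em plain} if its edge is not a border.

\begin{lemma}\label{lem:border}
Let $y$ be the opening of a border in its SSS triangle.
On $A$, its two gains total at least $2.126\,\psi(y)$, and its two closings at an endpoint total at most $0.813y$.
On $B$, the same holds with $2\psi(y)$ and $0.87y$.
\end{lemma}

\begin{proof}
Let $2\sqrt\xi$ be the length of the edge, so that $r^2\leq\xi<2r^2$.
Let $y'$ be the opening in the LSS triangle.
Then
$$
\frac{dy'}{dy}=\sqrt{\frac{4r^2-\xi}{(1+r)^2-\xi}}\leq\frac{\sqrt3\,r}{\sqrt{1+2r}},
$$
which bounds the total closing $(y+y')/2$.
By \eqref{eq:der}, the Euclidean gains grow with the length at the rates
$$
s=\frac{2r^2-\xi}{\sqrt{4r^2-\xi}},\qquad s'=\frac{M-\xi}{\sqrt{(1+r)^2-\xi}},\qquad M=\tfrac12(1+r)^2-\kappa(1-r^2).
$$
With $\Delta=(1+r)^2-4r^2$, the derivative of $\log(s'/s)$ in $\xi$ is
$$
\frac{M-2r^2}{(2r^2-\xi)(M-\xi)}-\frac{\Delta}{2(4r^2-\xi)((1+r)^2-\xi)}.
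$$
It is nonnegative, because $M-2r^2\geq\Delta/8$, $4r^2-\xi\geq2(2r^2-\xi)$ and $(1+r)^2-\xi\geq2(M-\xi)$.
So $s'/s$ is at least its initial value $\sqrt{3/(1+2r)}\,\bigl(1-m\frac{1-r^2}{2r}\bigr)$.
This value decreases with $r$; it exceeds $1.126$ at $0.5145$ and $1$ at $0.627$.
\end{proof}

\section{Checking $\delta(r)=\delta_1$ over $A$, $B$ and $C$}\label{sec:check}

\subsection{Principle}

Tight LLL and SSS triangles have emptiness $0$.
Write $-a$ and $-2b$ for the emptiness of tight LLS and LSS triangles.
We share these {\em debts} among the vertices.
By Propositions~\ref{prop:area} and~\ref{prop:split}, inequality \eqref{eq:goal} holds if all debts can be paid out of the gains and the credits.

A closed vertex has {\em deficit} $X$ if its tight angles total $360-X$, and {\em excess} $X$ if they total $360+X$.
It will be given a {\em claim} $\varphi$, a concave nondecreasing function with $\varphi(0)=0$.
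\begin{itemize}
\item A vertex with a deficit takes $\varphi(y)$ from the opposite side of each of its triangles, where $y$ is the opening.
\item A vertex with an excess takes $\varphi(x)$ from each incident side, where $x$ is the closing or an upper bound on it.
The two sides of an edge may be treated as one, by adding their closings.
\end{itemize}
By Proposition~\ref{prop:split}, the arguments of $\varphi$ total at least $X$.
Since $\varphi$ is subadditive, the vertex collects at least $\varphi(X)$.
We write $[z,X]$ for the claim $x\mapsto z\min(1,x/X)$.

\subsection{The vertices, over $A$ and $B$}\label{sec:vertices}

A small vertex owes $a$ for each of its LLS triangles and $b$ for each of its LSS triangles.
Large vertices owe and claim nothing.
Small endpoints share the credit of an open side equally.
For closings we use the bounds of Table~\ref{tab:gain} and Lemma~\ref{lem:border}, and we treat the two sides of a bridge or a border as one.

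We extend every row of Table~\ref{tab:data} affinely between consecutive columns, within $A$ and within $B$.
The upper part of the table then gives valid bounds for all $r$ (Appendix~\ref{app:data}).
{\em Linear inequalities between these quantities therefore need only be checked on the columns}, and we do so without further mention.

\begin{table}[hbt]
\centering\small
\begin{tabular}{|c|ccc|ccc|}
\hline
$r$ & $0.4445$ & $0.49$ & $0.5145$ & $0.5666$ & $0.59$ & $0.627$\\
\hline
$\alpha\geq$ & 87.478 & 84.272 & 82.643 & 79.306 & 77.880 & 75.849\\
$\alpha\leq$ & 87.622 & 84.311 & 82.644 & 79.335 & 77.943 & 75.850\\
$\eta\geq$ & 72.043 & 70.791 & 70.140 & 68.789 & 68.200 & 67.333\\
$\eta\leq$ & 72.079 & 70.801 & 70.141 & 68.797 & 68.219 & 67.334\\
$a\leq$ & 3.801 & 2.621 & 2.146 & 1.396 & 1.146 & 0.833\\
$b\leq$ & 1.168 & 0.854 & 0.720 & 0.496 & 0.418 & 0.315\\
$\sigma\geq$ & 1.420 & 1.377 & 1.353 & 1.300 & 1.280 & 1.252\\
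\hline
$t$ & 0 & 0 & 0 & 0.2 & 0 & 0\\
\hline
 & \multicolumn{3}{c|}{$P$: LLSSS, deficit} & \multicolumn{3}{c|}{$P_1$: LLSLS, deficit}\\
$z$ & 6.137 & 4.329 & 3.780 & 3.380 & 2.818 & 2.093\\
$X$ & 8.220 & 14.087 & 17.074 & 5.477 & 9.181 & 14.814\\
\hline
 & \multicolumn{3}{c|}{$Q_1$: LLSLS, excess} & \multicolumn{3}{c|}{$P_2$: LLLSS, deficit}\\
$z$ & 8.473 & 6.037 & 5.026 & 3.784 & 3.128 & 2.296\\
$X$ & 15.650 & 7.436 & 3.203 & 3.736 & 7.676 & 13.632\\
\hline
 & \multicolumn{3}{c|}{$Q_2$: LLLSS, excess} & \multicolumn{3}{c|}{$Q_3$: LLLLS, excess}\\
$z$ & 9.938 & 6.950 & 5.732 & 5.180 & 4.274 & 3.129\\
$X$ & 19.042 & 10.126 & 5.566 & 15.496 & 10.040 & 2.213\\
\hline
\end{tabular}
\caption{Top: bounds, with $\sigma$ that of an LS side in an LSS triangle.
Bottom: the main claims $[z,X]$, computed from the top part.
Here $z$ bounds the debt of the word from above, and $X$ bounds its deficit or excess from below.
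For $P$, the tabulated $z$ is $\max(a+2b,4b+0.9)$.}
\label{tab:data}
\end{table}

\paragraph{Closed small vertices of degree at most five.}
Their angles are at most $\alpha+30<120$, so their degree is $4$ or $5$.
We name such a vertex by the cyclic word of its neighbors.
Words without L have no debt and claim nothing.
The words of Table~\ref{tab:data} use their own claims, and the other words are treated below.

We need one remark.
A vertex with claim $[z,X]$ and deficit at least $X+30$ collects at least $2z$.
Indeed, no opening exceeds $30$.
So either one opening reaches $X$ and the others total at least $X$, or all are below $X$ and they total at least $2X$.

{\em On $A$.}
The word LLLL has deficit at least $9.51$, and claims $\min(1.6y,15.3)$.
The words LLLLL and LLLLS have an excess, and claim $0.3x$.
This covers their debts $4a$, $5a$ and $3a+2b$.
All remaining words claim $P$.

There is one transfer.
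If a vertex LLSLS has a neighbor that claims $P$, one such neighbor pays it $0.9$, and it lowers its claim to $Q_1^-=[z-0.9,X]$.
Each payment crosses a bridge.
Let now $[z,X]$ denote $P$.
The words LLSSS, LSLSS, LSSSS, LLSS and LSSS have deficit at least $X$ and owe at most $z$, payments included.
The words LLLS and LSLS have deficit at least $X+30$ and owe at most $2z$.

{\em On $B$.}
The words LLLL and LLLLL have deficit and excess, respectively, at least $19$.
They claim $\min(1.45x,7)$, which covers $5a$.
All remaining words claim $P_1$.

There is again one transfer.
If the side opposite a vertex LLLSS in its SSS triangle is plain, each of its two small neighbors pays it $t$.
It then lowers its claim to $P_2^-=[z-2t,X]$.
Note that $P_1\leq P_2^-\leq P_2$.
A payer is open or has two consecutive SSS triangles, and it pays at most $t$ for each of its LSS triangles.
Let now $[z,X]$ denote $P_1$.
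The words LLSSS, LSLSS, LSSSS, LLSS, LSLS and LSSS have deficit at least $X$ and owe at most $a+4b\leq z$, payments included.
The word LLLS has deficit at least $X+30$ and owes at most $2z$.

\paragraph{The other small vertices.}
Call them {\em generic}.
A generic vertex takes $x/5$ for every closing $x$, except on a plain side, where it takes only $\max(0,x/5-1/3)$.
Suppose it has $n$ triangles, $k$ open corners and $N$ plain sides.
Open corners measure at least $60$, so by Proposition~\ref{prop:split} it collects at least
\begin{equation}\label{eq:generic}
\tfrac15\sum(\theta^*-60)+12(n+k-6)-N/3.
\end{equation}
If $n_\eta$ of its triangles are LSS, it owes at most $\frac15\sum(\theta^*-60)-n_\eta$, payments included.
This is because
$$
a\leq(\alpha-60)/5,\qquad b+t\leq(\eta-60)/5-1.
$$

If the vertex is closed, then $n\geq6$.
Either it has no debt, or $N=0$, or $n_\eta\geq2$ and $N\leq2(n-3)$.
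In each case it is paid.
If it is open and $n+k\geq6$, then $N\leq2n$, and its credit of at least $6$ makes up for $N/3-12(n+k-6)$.

There remain open vertices with $n+k\leq5$, which we may assume are not isolated.
On $B$, their credit is at least $6\geq4a$.
On $A$, if $k\geq2$, it is at least $15\geq3a$.
If $k=1$, the triangles form a fan with two, one or no large ends, and the credit is at least $18$, $12.83$ or $7.66$.
The debt is at most $4a$, $3a+b$ or $a+2b$ respectively, except for the fan SLLLS.
For this fan, \eqref{eq:generic} supplies $(2\alpha+2\eta-300)/5\geq2a+2b-7.66$.

\subsection{The sides, over $A$ and $B$}

We now check that no side gives more than its gain.
Nothing is taken from LLL triangles.

\paragraph{Sides of LLS triangles.}
Only the small vertex takes something: at most $\min(1.6y,15.3)$ on $A$, and at most $\min(1.45y,7)$ on $B$.
Up to its break point, this function is below the bound \eqref{eq:gain}.
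Beyond it, we use that the gain is nondecreasing.

\paragraph{SS sides of LSS triangles, other than borders.}
On a bridge, each endpoint has total closing $y$ and is paid from one of the two equal gains.
Its claim is $Q_1$, $Q_1^-$, $Q_3$, or linear with slope at most $0.3$.
The linear claims are below \eqref{eq:gain} on $[0,30]$.
For the others, the convex condition $z\leq\sigma X-\nu X^2$ suffices, and it holds on the columns.
If the other side of the edge is open, both endpoints are generic and together take $y/5$.

\paragraph{Plain sides.}
Only generic endpoints take anything, and together they take at most $\max(0,y/5-2/3)$.
The opposite vertex takes at most $[z,X]$, which here denotes $P$ on $A$ and $P_2^-$ on $B$.
The sum is convex on $[0,X]$ and on $[X,30]$.
So it suffices that
$$
z+X/5-2/3\leq\psi(X),\qquad z+16/3\leq\psi(30).
$$
These convex conditions hold on the columns.
The closest cases are $7.115<7.172$ at $r=0.4445$ and $3.465<3.522$ at $r=0.5666$.

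\paragraph{Borders.}
On $B$, the opposite small vertex takes at most $P_2\leq1.1\psi$, and the endpoints together at most $0.35y\leq0.7\psi(y)$.
Lemma~\ref{lem:border} covers both.
On $A$, we have $x/5\leq Q_2(x)$ for $x\leq25$, so we need
\begin{equation}\label{eq:border}
P(y)+2Q_2(0.813y)\leq\text{total gain}.
\end{equation}

\paragraph{LS sides of LSS triangles.}
The opposite vertex and the small endpoint may both take something.
On $A$, the amount is at most one of
\begin{equation}\label{eq:LSA}
P(y)+Q_1^-(\tau y),\qquad Q_1(\tau y),\qquad P(y)+Q_2(\tau y),\qquad P(y)+0.3\tau y.
\end{equation}
The transfer has excluded the combination of $P$ with $Q_1$.
On $B$, a vertex LLLLS is joined to its small neighbor by a bridge, so that neighbor is not LLLSS.
The amount is thus at most one of
\begin{equation}\label{eq:LSB}
P_1(y)+Q_3(\tau y),\qquad P_2(y)+\tau y/5.
\end{equation}

\paragraph{A common criterion.}
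Each amount in \eqref{eq:border}--\eqref{eq:LSB} has the form $[z_1,y_1]+[z_2,y_2]$ as a function of $y$, with $y_i=30$ for a linear term.
The gain is nondecreasing and at least $yh(y)$, where $h(y)=\sigma-\nu y$ for LS sides and $h(y)=2.126\,\psi(y)/y$ for borders.
It suffices that
$$
\textrm{(I)}\quad\frac{z_1}{y_1}+\frac{z_2}{y_2}\leq h(y_1),
\qquad\qquad
\textrm{(II)}\quad z_1+z_2\leq y_2h(y_2).
$$
Indeed, (I) settles $y\leq y_1$.
If $y_1<y_2$, the amount is affine on $[y_1,y_2]$, and (II) and concavity settle that range.
After both break points it is constant.

On each of the four intervals of Table~\ref{tab:slack}, we take $\tau$ and $\nu$ constant, and in (II) we give $\sigma$ its least value.
Then $z_i$ and $y_i$ are affine in $r$.
The ratio $f=z_i/y_i$ satisfies $f''=-2f'y_i'/y_i$.
It is convex, since in Table~\ref{tab:data} the ratios $z/X$ (also for $Q_1^-$) always vary in the direction opposite to $X$.
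So (I) and (II) are convex conditions on $r$, and the two ends of each interval suffice.
Table~\ref{tab:slack} lists the outcome.
This proves \eqref{eq:goal} on $A$ and $B$.

\begin{table}[hbt]
\centering\small
\begin{tabular}{|c|cc|cc|}
\hline
interval & \multicolumn{2}{c|}{$[0.4445,0.49]$} & \multicolumn{2}{c|}{$[0.49,0.5145]$}\\
$\tau,\ \nu$ & \multicolumn{2}{c|}{$0.811,\ 0.0286$} & \multicolumn{2}{c|}{$0.784,\ 0.0266$}\\
 & (I) & (II) & (I) & (II)\\
\hline
border & 0.23 & 3.0 & 0.005 & 5.0\\
$P$ and $Q_1^-$ & 0.045 & 0.75 & 0.013 & 4.3\\
$Q_1$ alone & 0.42 & -- & 0.014 & --\\
$P$ and $Q_2$ & 0.015 & 0.48 & 0.13 & 2.5\\
$P$ and $0.3x$ & 0.19 & 2.1 & 0.44 & 5.2\\
\hline\hline
interval & \multicolumn{2}{c|}{$[0.5666,0.59]$} & \multicolumn{2}{c|}{$[0.59,0.627]$}\\
$\tau,\ \nu$ & \multicolumn{2}{c|}{$0.739,\ 0.0241$} & \multicolumn{2}{c|}{$0.725,\ 0.0241$}\\
\hline
$P_1$ and $Q_3$ & 0.30 & 5.8 & 0.012 & 2.3\\
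$P_2$ and $x/5$ & 0.049 & 8.4 & 0.54 & 8.3\\
\hline
\end{tabular}
\caption{Right-hand side minus left-hand side in (I) and (II), at the worse end of each interval, rounded down.
Index $1$ goes to the $P$-term on the left intervals and in the rows with a linear term.
Otherwise it goes to the $Q$-term.
For $Q_1$ alone, only (I) is needed.}
\label{tab:slack}
\end{table}

\subsection{The interval $C$}

Let first $r\in[0.6468,0.743]$.
Five large discs can now fit exactly around a small one, so large vertices must share the debt.
We use the fixed unit of area $\pi\,0.6468^2/180$, in which Lemma~\ref{lem:credit} and the gains $\psi$ remain valid lower bounds.
By the monotonicity shown in Appendix~\ref{app:data},
$$
a\leq0.7,\quad b\leq0.27,\quad70\leq\alpha\leq74.79,\quad64.7\leq\eta\leq66.88,\quad360-3\alpha-2\eta\geq1.91.
$$
In particular, $52.6\leq\beta\leq55$ and $\gamma\geq46.2$.

An LLS triangle charges $0.35$ to each large vertex.
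An LSS triangle charges $0.62$ to each small vertex and gives $0.7$ to the large one.
Let $n_\beta$, $n_\gamma$, $n_\eta$ count the tight angles of each kind among the $n$ triangles at a vertex.
Vertices without positive debt claim nothing.
The others claim $0.15x$, with the two exceptions displayed below.

\paragraph{Closed small vertices.}
The debt is $0.62n_\eta$.
If $n\geq6$, the excess is at least $4.7n_\eta$.
If $n\leq5$ and $n_\eta=4$, the deficit is at least $17.6$.
If $n\leq5$ and $n_\eta=2$, the deficit is at least $1.91$, and the vertex claims
$$
\min(0.65y,1.24)\leq0.15y+\min(0.5y,0.96).
$$

\paragraph{Closed large vertices.}
The debt is $0.35(n_\beta-2n_\gamma)$, where $n_\beta$ is even, and we may assume $n_\beta>2n_\gamma$.
If $n\leq6$, the deficit is at least $5n_\beta$.
If $n\geq8$, the tight angles average at least $50$, so the excess is at least $5n$.
If $n=7$, the debt is at most $2.1$ and the excess at least $15.6$, unless $(n_\beta,n_\gamma)=(6,1)$.
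In that case the debt is $1.4$, the excess is $6\beta+\gamma-360=360-3\alpha-2\eta$, and the vertex claims
$$
\min(0.74x,1.4)\leq0.15x+\min(0.59x,1.12).
$$

\paragraph{Open vertices.}
Each endpoint gets half of the credit of an open side, so a non-isolated open vertex gets at least $6$.
Its debt is at most $0.62n$, which is covered if $n\leq9$.
If $n\geq10$, its closings total at least $46n-360\geq10n$, and the claim $0.15x$ suffices.

\paragraph{Sides.}
We use the exact closings, which total $y$.
By \eqref{eq:rates}, the large endpoint of an LS side in an LSS triangle has closing at most $y/2$.
The quantities $\sigma_0$, $K$ and $c$ all increase with $r$.
We thus evaluate $\sigma_0$ at $0.6468$, and $K$ and $c$ at $0.743$, and get:
$$
\begin{array}{c|c|c}
\text{triangle}&\text{amount taken, at most}&\text{gain, at least}\\\hline
\text{SSS}&\min(0.8y,\ 0.3y+0.96)&\psi(y)\\
\text{LSS}&\min(1.1y,\ 0.3y+2.1)&1.2y-0.027y^2\\
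\text{LLS, LLL}&\min(1.39y,\ 0.3y+3.2)&1.6y-0.034y^2
\end{array}
$$
In each row, the gain is the larger at the break point and at $y=30$, hence everywhere by concavity.
This proves \eqref{eq:goal} for $r\in[0.6468,0.743]$.

For $r\geq0.743$, we recall Blind's argument \cite{Bli69}.
The power cells of the original discs cut the square into convex polygons.
By Euler's formula, their numbers of sides $n_v$ average at most $6$ (see \cite{FT64}).
The cell of $v$ contains its disc, so it has area at least $r_v^2f(n_v)$, where $f(n)=n\tan(\pi/n)$ is convex and decreasing.
Since $r^2(f(5)-f(6))\geq f(6)-f(7)$, we have
$$
r_v^2\bigl(f(n_v)-f(6)\bigr)\geq\bigl(f(6)-f(7)\bigr)(6-n_v).
$$
Summing over $v$, with $f(6)=2\sqrt3$, gives \eqref{eq:goal}.
The proof of Theorem~\ref{th:main} is complete.

\section{Discussion}

Some narrow margins cannot be avoided.
The constructions collected in \cite{Fer21} beat $\delta_1$ just above $0.5165$, just above $0.6276$ and just below $0.6456$ (all values approximate).
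These ratios are within about $0.002$ of three of our endpoints.

The method of \cite{Fer21} uses one rate per disc size for every change of angle.
Here the rate depends on the neighbors of the vertex, openings and closings are treated separately, and the two sides of a border pool their gains.
Small discs can then pay the whole debt on $A$ and $B$.
The patterns that fit well around a large disc near $r=0.48$, which \cite{Fer21} identifies as an obstacle, play no role.

\appendix
\section{Validity of Table~\ref{tab:data}}\label{app:data}

We use radians and Euclidean areas here.
The derivatives
$$
\alpha'=\frac{-2}{(1+r)\sqrt{r(2+r)}},\qquad\eta'=\frac{-1}{(1+r)\sqrt{1+2r}}
$$
show that $\alpha$ and $\eta$ are decreasing and convex.
So is $\sigma=1+2\kappa\frac{1-r}{1+r}$.
In Table~\ref{tab:data}, upper bounds are function values rounded up, so their interpolations lie above the chords.
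Each lower bound is at most the value of the tangent taken at the next column, or the function value in the last column of $A$ or $B$.
Their interpolations therefore lie below tangents.

The Euclidean values of the debts $a$ and $2b$ are
$$
a_0=\sqrt3-\kappa(1-r^2)\alpha-\sqrt{r(2+r)},\qquad
b_0=\sqrt3-2\kappa(1-r^2)\eta-r\sqrt{1+2r}.
$$
Differentiating gives
$$
\frac{a_0'}{r}=2\kappa\alpha+\frac{m-(2+m)r}{r\sqrt{r(2+r)}},\qquad
\frac{b_0'}{r}=4\kappa\eta+\frac{m-(4+m)r}{r\sqrt{1+2r}}.
$$
All four expressions vanish at $r=1$.
The derivatives of the last two have the signs of
$$
2r-m(3+4r+4r^2+r^3)\qquad\text{and}\qquad2-m(r^{-2}+4r^{-1}+4+3r).
$$
Both are concave, and positive at $0.4445$ and at $1$.
So on $[0.4445,1)$ each of $a_0$ and $b_0$ equals $F(r^2)$ for some convex, decreasing and positive $F$.
Then $F(r^2)/r^2$ has second derivative $4F''-6F'/r^2+6F/r^4>0$.
Hence $a$ and $b$ are convex in $r$ and lie below their chords.

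\begin{thebibliography}{Ken04}

\bibitem[BF22]{BF22}
N.~B\'edaride and Th.~Fernique.
Density of binary disc packings: the nine compact packings.
{\em Discrete Comput. Geom.} 67, 2022. arXiv:2002.07168.

\bibitem[Bli69]{Bli69}
G.~Blind.
\"Uber Unterdeckungen der Ebene durch Kreise.
{\em J. Reine Angew. Math.} 236:145--173, 1969.

\bibitem[Csi98]{Csi98}
B.~Csik\'os.
On the volume of the union of balls.
{\em Discrete Comput. Geom.} 20, 1998.

\bibitem[Fer21]{Fer21}
Th.~Fernique.
Density of binary disc packings: lower and upper bounds.
arXiv:2107.14079, 2021.

\bibitem[FT43]{FT43}
L.~Fejes T\'oth.
\"Uber die dichteste Kugellagerung.
{\em Math. Z.} 48, 1943.

\bibitem[FT64]{FT64}
L.~Fejes T\'oth.
{\em Regular Figures}. Pergamon Press, 1964.

\bibitem[Hal00]{Hal00}
T.~C.~Hales.
Cannonballs and honeycombs.
{\em Notices Amer. Math. Soc.} 47, 2000.

\bibitem[Hep03]{Hep03}
A.~Heppes.
Some densest two-size disc packings in the plane.
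{\em Discrete Comput. Geom.} 30, 2003.

\bibitem[Ken04]{Ken04}
T.~Kennedy.
A densest compact planar packing with two sizes of discs.
arXiv:math/0412418, 2004.

\end{thebibliography}

\end{document}
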